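\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem*{utheorem}{Theorem}
\newtheorem*{ucorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kk}{\mathsf{k}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}

\title{A Petrovskii--Oleinik inequality\\ for arbitrary map germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

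\begin{document}
\maketitle

\begin{abstract}
V.~I.~Arnold bounded the topological degree of a homogeneous real map by the
Petrovskii number of the degrees of its components. D.~Eisenbud and H.~Levine
showed that the degree of any singular finite map germ is at most half its
multiplicity. We prove an inequality containing both results: if the
components of a finite germ vanish to orders at least $d_1,\dots,d_n$, then the
ratio of its degree to its multiplicity is at most
$\Pi(d_1,\dots,d_n)/(d_1\cdots d_n)$, where $\Pi$ is the largest coefficient
of $\prod_j(1+t+\dots+t^{d_j-1})$. The constant is attained when
$\sum_j(d_j-1)$ is even, and also when some $d_j=1$. The inequality comes from
a bound for the number of generators of ideals in an Artinian local complete
intersection, which needs no grading and holds in every characteristic. We
apply it to real Milnor fibers and to local $\mathbb A^1$-degrees.
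\end{abstract}

\section{Introduction}

Let $f=(f_1,\dots,f_n)\colon(\R^n,0)\to(\R^n,0)$ be a smooth map germ. Its
local algebra is $A_f=\R[[x_1,\dots,x_n]]/(f_1,\dots,f_n)$, where each
component is replaced by its Taylor series. The germ is \emph{finite} if its
\emph{multiplicity} $\mu(f)=\dim_\R A_f$ is finite. The origin is then an
isolated zero, and it has a topological degree $\deg f$. For a sequence
$d=(d_1,\dots,d_r)$ of positive integers we put
\[
\sum_i h_i(d)\,t^i=\prod_{j=1}^r(1+t+\dots+t^{d_j-1}),\qquad
\Pi(d)=\max_i h_i(d),\qquad \rho(d)=\frac{\Pi(d)}{d_1\cdots d_r},
\]
and $s(d)=\sum_j(d_j-1)$.

There are two classical kinds of bound for the degree. If $f$ is finite and
$f_j$ is homogeneous of degree $d_j$, then $\mu(f)=d_1\cdots d_n$, and
V.~I.~Arnold \cite{Ar} proved $|\deg f|\le\Pi(d)$. For gradients this is a form
of the inequality of I.~G.~Petrovskii and O.~A.~Oleinik \cite{PO}.
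A.~G.~Khovanskii \cite{Kho} showed that it is sharp when $s(d)$ is even, and
treated polynomial vector fields of bounded degrees. For a germ with no
homogeneity, D.~Eisenbud and H.~Levine \cite{EL} proved
\[
|\deg f|\le\tfrac12\,\mu(f)\ \text{ if $f$ is singular},\qquad
|\deg f|\le\mu(f)^{1-1/n},
\]
the second inequality by means of a theorem of B.~Teissier.

These results leave the following question. What is the best constant that can
replace $\frac12$ when the components are required to vanish to given orders?
We do not know of a place where an answer was conjectured. Arnold's argument
uses the grading of $A_f$, and does not apply when the initial forms have a
common complex zero other than the origin. In that case the degree is not
bounded by the orders alone (Example~\ref{ex:unbounded}). We show that the
ratio of degree to multiplicity still obeys the homogeneous bound.

\begin{utheorem}[Theorems \ref{thm:degree} and \ref{thm:sharp} below]
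Let $r\le n$ and $d=(d_1,\dots,d_r)$. Every finite germ
$f\colon(\R^n,0)\to(\R^n,0)$ with $\ord f_j\ge d_j$ for $1\le j\le r$ satisfies
\[
|\deg f|\le\rho(d)\,\mu(f).
\]
If $r<n$, or if $s(d)$ is even, then equality holds for some such germ.
\end{utheorem}

When $r=n$, $s(d)$ is odd and all $d_j\ge2$, the inequality holds, but we do
not determine the best constant (Question~\ref{q:odd}). Orders equal to two
give the following statement, whose case $r=1$ is the first inequality of
Eisenbud and Levine.

\begin{ucorollary}[Corollary \ref{cor:corank} below]
If $f$ is finite and its differential at the origin has corank at least $r$,
then
\[
|\deg f|\le 2^{-r}\binom{r}{\lfloor r/2\rfloor}\,\mu(f).
\]
The constant is best possible if $r<n$ or $r$ is even.
\end{ucorollary}

Theorem~\ref{thm:degree} is somewhat stronger than the statement above: one of
the orders may be replaced by an average order of vanishing along a curve. In
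this form it also refines the second inequality of Eisenbud and Levine
(Corollary~\ref{cor:teissier}).

The proof bounds the number of generators of every ideal of $A_f$
(Theorem~\ref{thm:dilworth}). We extract commuting matrix roots of the
equations. These make a direct sum of copies of $A_f$ into a free module over a
monomial complete intersection, and we count generators after passing to an
associated graded module. Matrix roots of this kind come from the generalized
Clifford algebras of L.~Childs \cite{Ch}, and were used to construct Ulrich
modules by J.~Backelin, J.~Herzog and B.~Ulrich \cite{BH,HUB}. The associated
graded object is a tensor product, as it is for the free extensions of graded
algebras in \cite[\S2]{IMM}. Counting generators along chains of monomials goes
back to J.~Watanabe \cite{Wa}. Earlier work on the graded case is discussed in
Remark~\ref{rem:graded}.

\subsection{Petrovskii numbers and symmetric chains}

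Let $Q(d)=\{a\in\N^r:a_j<d_j\text{ for all }j\}$, and write $|a|=\sum_ja_j$.
Thus $h_i(d)$ counts the points of $Q(d)$ with $|a|=i$. For $r=0$ the box is a
single point. A \emph{symmetric chain} of size $p$ is a sequence
$a^1,\dots,a^p$ in $Q(d)$ in which each difference $a^{i+1}-a^i$ is one of the
unit vectors $\varepsilon_j$, and $|a^1|+|a^p|=s(d)$. By a theorem of de
Bruijn, Tengbergen and Kruyswijk \cite{BTK}, the box $Q(d)$ is a disjoint union
of symmetric chains. Fix such a partition, and let $p_1,\dots,p_w$ be the sizes
of its chains.

\begin{lemma}\label{lem:chains}
Write $s=s(d)$.
\begin{enumerate}
\item We have $w=\Pi(d)$, and every $p_c$ has the parity of $s+1$.
\item If $s$ is even, exactly $h_{s/2}(d)-h_{s/2-1}(d)$ chains have size one.
\item For every positive integer $m$ we have
$\Pi(d_1,\dots,d_r,m)=\sum_c\min(p_c,m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $[p]=1+t+\dots+t^{p-1}$. The partition gives
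$\sum_ih_i(d)t^i=\sum_ct^{(s+1-p_c)/2}[p_c]$, which implies (1) and (2). After
multiplication by $[m]$ the summands are symmetric and unimodal about a common
center, and the largest coefficient of $[p_c][m]$ is $\min(p_c,m)$. This
gives (3).
\end{proof}

\begin{definition}\label{def:real}
For a real number $\lambda>0$ we set
\[
\rho(d_1,\dots,d_r,\lambda)=\frac1{d_1\cdots d_r}\sum_c\min(p_c/\lambda,\,1).
\]
\end{definition}

By Lemma~\ref{lem:chains} this agrees with the earlier notation when $\lambda$
is an integer. It is a non-increasing function of $\lambda$. Since
$\sum_cp_c=d_1\cdots d_r$, it is at most $1/\lambda$.

\subsection{The degree and the Dilworth number}

Let $(S,\m)$ be a Noetherian local ring, and let $\ell$ denote length. Following
\cite{Wa}, the \emph{Dilworth number} of a module $M$ of finite length is
\[
D(M)=\max\{\ell(K/\m K):K\subset M\text{ a submodule}\}.
\]
We use the following formula for the degree.

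\begin{theorem}[Eisenbud--Levine \cite{EL}, Khimshiashvili \cite{Khi}]
\label{thm:ELK}
Let $f$ be a finite germ. The Jacobian determinant of $f$ is non-zero in $A_f$.
If $\varphi\colon A_f\to\R$ is a linear form that is positive on it, then the
bilinear form $(a,b)\mapsto\varphi(ab)$ is non-degenerate and has signature
$\deg f$.
\end{theorem}

The next lemma is the reduction by a maximal square-zero ideal that is used in
\cite{EL}.

\begin{lemma}\label{lem:witt}
Let $(A,\m)$ be an Artinian local algebra over a field $\kk$ of characteristic
different from two, with residue field $\kk$. Let $\varphi\colon A\to\kk$ be a
linear form such that $(a,b)\mapsto\varphi(ab)$ is non-degenerate. Then this
form is the orthogonal sum of a hyperbolic form and a form of rank at most
$D(A)$.
\end{lemma}

\begin{proof}
Choose an ideal $I$ that is maximal among totally isotropic ideals. Its
orthogonal $I^\perp$ is an ideal, and the form on $A$ is the orthogonal sum of
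a hyperbolic form and the form induced on $W=I^\perp/I$. Suppose that
$\m W\ne0$, and take the largest $i\ge1$ with $\m^iW\ne0$. Multiplication by
elements of $A$ is self-adjoint and $\m^{2i}W=0$, so $\m^iW$ is totally
isotropic. Its preimage in $I^\perp$ contradicts the choice of $I$. Therefore
$\m I^\perp\subset I$, and $\dim W\le\ell(I^\perp/\m I^\perp)\le D(A)$.
\end{proof}

\section{Matrix roots, and the bound for the degree}

We first construct the roots and the filtration that they define. We then bound
the Dilworth number (Theorem~\ref{thm:dilworth}) and deduce the inequality for
the degree (Theorem~\ref{thm:degree}). The first lemma is essentially that of
\cite{Ch,BH}; the proof given here works in all characteristics.

\begin{lemma}\label{lem:root}
Let $(S,\m)$ be a local ring, let $d\ge1$ be an integer, and let $g\in\m^d$.
There are a non-zero free $S$-module $U$ of finite rank and
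$\Phi\in\End_S(U)$ such that
\[
\Phi^d=g\cdot\mathrm{id}_U\qquad\text{and}\qquad\Phi(U)\subset\m U.
\]
\end{lemma}

\begin{proof}
Let $\zeta\in\mathbb C$ be a primitive $d$-th root of unity, and put
$S'=S\otimes_\Z\Z[\zeta]$. This ring is free of finite rank over $S$. It is
therefore enough to find a free $S'$-module and an $S'$-linear endomorphism
with the stated properties.

The element $g$ is a finite sum of products of $d$ elements of $\m$, and we use
induction on the number of summands. For the empty sum take $U=S'$ and
$\Phi=0$. Now let $g=g'+a_1\cdots a_d$ with $a_i\in\m$, and let $(U',\Psi)$ be
a solution for $g'$. Let $V$ be free over $S'$ with basis $v_i$, $i\in\Z/d$,
and define $Cv_i=a_iv_{i+1}$ and $Zv_i=\zeta^iv_i$. On $U=U'\otimes_{S'}V$ put
$X=\Psi\otimes Z$ and $Y=1\otimes C$. Both map $U$ into $\m U$, and
\[
XY=\zeta YX,\qquad X^d=g',\qquad Y^d=a_1\cdots a_d.
\]
The Gaussian binomial coefficients $\binom di_\zeta$ vanish in $\Z[\zeta]$ for
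$0<i<d$. The $q$-binomial theorem gives $(X+Y)^d=X^d+Y^d=g$, so we may take
$\Phi=X+Y$.
\end{proof}

We now fix some notation. Let $(S,\m)$ be a Cohen--Macaulay local ring of
dimension $n\ge1$, and let $f_1,\dots,f_n$ be a system of parameters with
$f_j\in\m^{d_j}$, where $d_j\ge1$. Put
\[
A=S/(f_1,\dots,f_n),\qquad\mu=\ell(A).
\]
Fix $r$ with $0\le r\le n$, and write $Q=Q(d_1,\dots,d_r)$ and
$q=d_1\cdots d_r$. Apply Lemma~\ref{lem:root} to each of $f_1,\dots,f_r$ and
take the tensor product over $S$ of the resulting modules. We obtain a free
module $U$ of some rank $N\ge1$, with \emph{commuting} endomorphisms
$\Phi_1,\dots,\Phi_r$ such that
\begin{equation}\label{eq:roots}
\Phi_j^{d_j}=f_j\cdot\mathrm{id}_U,\qquad\Phi_j(U)\subset\m U.
\end{equation}
For $r=0$ we take $U=S$. Finally put
\[
E=U/(f_1,\dots,f_n)U\cong A^N,\qquad M=E/(\Phi_1E+\dots+\Phi_rE).
\]

Let $\succ$ be the lexicographic order on $\N^r$. For $a\in\N^r$ write
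$\Phi^a=\prod_j\Phi_j^{a_j}$, and define
\[
E_{\succeq a}=\sum_{b\succeq a}\Phi^bE,\qquad
E_{\succ a}=\sum_{b\succ a}\Phi^bE.
\]
We have $\Phi^bE=0$ for $b\notin Q$. Hence the submodules $E_{\succeq a}$,
$a\in Q$, form a finite filtration of $E$ with successive quotients
$E_{\succeq a}/E_{\succ a}$.

\begin{lemma}\label{lem:layers}
\begin{enumerate}
\item If $f_1,\dots,f_r,g_{r+1},\dots,g_n$ is a system of parameters of $S$,
then
\[
\ell\bigl(U/(\Phi_1,\dots,\Phi_r,g_{r+1},\dots,g_n)U\bigr)
=\frac Nq\,\ell\bigl(S/(f_1,\dots,f_r,g_{r+1},\dots,g_n)\bigr).
\]
In particular $\ell(M)=N\mu/q$.
\item For each $a\in Q$, the map $\Phi^a$ induces an isomorphism of $S$-modules
$M\to E_{\succeq a}/E_{\succ a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subring $T=S[\Phi_1,\dots,\Phi_r]$ of $\End_S(U)$ is commutative, contains
$S$, and is finite over $S$. Each $\Phi_j$ is nilpotent modulo $\m T$. Thus $T$
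is local of dimension $n$, with the same residue field as $S$, and lengths over
$S$ and $T$ agree. The sequence $f_1,\dots,f_n$ is regular on $U$, so $U$ is a
maximal Cohen--Macaulay $T$-module. By \eqref{eq:roots}, the elements
$\Phi_1,\dots,\Phi_r,g_{r+1},\dots,g_n$ are a system of parameters of $T$. They
are therefore a regular sequence on $U$, in any order. Replacing one member of
such a sequence by its $d$-th power multiplies the length of the quotient by
$d$. Doing so for $\Phi_1,\dots,\Phi_r$ in turn proves (1).

The map in (2) is well defined because $a+\varepsilon_j\succ a$, and it is
surjective by the definition of the filtration. The lengths of the $q$ targets
add up to $\ell(E)=N\mu=q\,\ell(M)$. So each of these surjections is an
isomorphism.
\end{proof}

\begin{proposition}\label{prop:count}
Let $p_1,\dots,p_w$ be the sizes of the chains in a partition of $Q$ into
symmetric chains. Then
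\[
N\cdot D(A)\le\sum_{c=1}^w\min\bigl(\ell(M),\;p_c\,D(M)\bigr).
\]
\end{proposition}

\begin{proof}
For an $S$-submodule $G\subset E$ and $a\in Q$, let $G_a\subset M$ consist of
the classes of those $u\in E$ for which $\Phi^au\in G+E_{\succ a}$. The
isomorphism of Lemma~\ref{lem:layers}(2) identifies $G_a$ with
$(G\cap E_{\succeq a})/(G\cap E_{\succ a})$. Hence
$\ell(G)=\sum_{a\in Q}\ell(G_a)$.

Let $J$ be an ideal of $A$. Take $G=JE$ and $H=\m JE$, so that
\begin{equation}\label{eq:sum}
N\,\ell(J/\m J)=\ell(G/H)=\sum_{a\in Q}\ell(G_a/H_a).
\end{equation}
From $\m G=H$ we get $\m G_a\subset H_a\subset G_a$. Consequently
\begin{equation}\label{eq:one}
\ell(G_a/H_a)\le D(M).
\end{equation}
Next, $\Phi_jG=J\,\Phi_jE\subset H$ by \eqref{eq:roots}. Also
$\Phi_jE_{\succ a}\subset E_{\succ a+\varepsilon_j}$, since the lexicographic
order is invariant under translation. Thus $\Phi^au\in G+E_{\succ a}$ implies
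$\Phi^{a+\varepsilon_j}u\in H+E_{\succ a+\varepsilon_j}$. In other words,
\[
G_a\subset H_{a+\varepsilon_j}\qquad\text{whenever }a,\,a+\varepsilon_j\in Q.
\]
A chain $a^1,\dots,a^p$ of the partition therefore gives a chain of submodules
\[
H_{a^1}\subset G_{a^1}\subset H_{a^2}\subset G_{a^2}\subset\dots\subset
H_{a^p}\subset G_{a^p}\subset M.
\]
Its contribution to \eqref{eq:sum} is at most $\ell(M)$. By \eqref{eq:one} it
is also at most $p\,D(M)$. Summing over the chains and taking the maximum over
$J$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:dilworth}
Let $(S,\m)$ be a Cohen--Macaulay local ring of dimension $n\ge1$, and let
$f_1,\dots,f_n$ be a system of parameters with $f_j\in\m^{d_j}$, where
$d=(d_1,\dots,d_n)$ is a sequence of positive integers. Let
$A=S/(f_1,\dots,f_n)$ have length $\mu$.
\begin{enumerate}
\item We have $D(A)\le\rho(d)\,\mu$.
\item Suppose that $s=s(d)$ is even and $h_{s/2}(d)>h_{s/2-1}(d)$. If equality
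holds in {\rm(1)}, then $\mu=d_1\cdots d_n$.
\item Let $x\in\m$ be such that $e=\ell\bigl(S/(f_1,\dots,f_{n-1},x)\bigr)$ is
finite. Then
\[
D(A)\le\rho(d_1,\dots,d_{n-1},\,\mu/e)\,\mu.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Take $r=n$. There are $\Pi(d)$ chains, so Proposition~\ref{prop:count} and
Lemma~\ref{lem:layers}(1) give
\[
N\cdot D(A)\le\Pi(d)\,\ell(M)=N\rho(d)\,\mu.
\]
This is (1).

Under the hypothesis of (2), some chain has size one, by
Lemma~\ref{lem:chains}. Equality in (1) then forces $D(M)=\ell(M)$, which means
that $\m M=0$. By \eqref{eq:roots} we have $M/\m M=U/\m U$. Hence
$N\mu/q=\ell(M)=N$, which proves (2).

For (3) take $r=n-1$, so that now $q=d_1\cdots d_{n-1}$. The kernel and
cokernel of an endomorphism of a module of finite length have the same length.
Thus every submodule $K\subset M$ satisfies
\[
\ell(K/\m K)\le\ell(K/xK)=\ell(0:_Kx)\le\ell(0:_Mx)=\ell(M/xM).
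\]
The module $M/xM$ is a quotient of $U/(\Phi_1,\dots,\Phi_{n-1},x)U$, whose
length is $Ne/q$ by Lemma~\ref{lem:layers}(1). So $D(M)\le Ne/q$, and
Proposition~\ref{prop:count} gives
\[
D(A)\le\frac1q\sum_c\min(\mu,\;p_c\,e)
=\rho(d_1,\dots,d_{n-1},\,\mu/e)\,\mu.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:average}
Suppose that the residue field is infinite, and let $x$ generate a reduction of
the maximal ideal of the curve $R=S/(f_1,\dots,f_{n-1})$. Then $e$ is the
multiplicity of $R$, and $\mu=\ell(R/f_nR)\ge d_ne$. One may regard $\mu/e$ as
the average order of $f_n$ along the curve. Since $\rho$ is non-increasing in
its last argument, (3) is then at least as strong as (1).
\end{remark}

\begin{remark}\label{rem:graded}
For a standard graded complete intersection with generators of degrees $d_j$,
part (1) says that the Dilworth number equals the largest value of the Hilbert
function. This is the Sperner property, and we claim no priority for it.
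T.~Harima, A.~Wachi and J.~Watanabe \cite{HWW} derived it from the
Eisenbud--Green--Harris conjecture. That conjecture was proved for products of
linear forms by A.~Abedelazeez \cite{Ab}, by filtering according to the
factors. Commuting linear forms with non-commuting coefficients are used in
connection with the same conjecture in \cite{OA}. Our proof uses none of these
results. What is needed for map germs is the local case, where the initial
forms of the $f_j$ need not be a regular sequence.
\end{remark}

\begin{theorem}\label{thm:degree}
Let $f\colon(\R^n,0)\to(\R^n,0)$ be a finite germ of multiplicity $\mu$, with
$\ord f_j\ge d_j\ge1$ for $1\le j\le n$.
\begin{enumerate}
\item We have $|\deg f|\le\rho(d)\,\mu$.
\item Suppose that $s=s(d)$ is even and $h_{s/2}(d)>h_{s/2-1}(d)$. Then the
inequality is strict unless $\mu=d_1\cdots d_n$.
\item Let $x$ be a linear form such that
$e=\dim_\R\R[[x_1,\dots,x_n]]/(f_1,\dots,f_{n-1},x)$ is finite. Then
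$|\deg f|\le\rho(d_1,\dots,d_{n-1},\,\mu/e)\,\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
A hyperbolic form has signature zero. So Theorem~\ref{thm:ELK} and
Lemma~\ref{lem:witt} give $|\deg f|\le D(A_f)$. Now apply
Theorem~\ref{thm:dilworth} with $S=\R[[x_1,\dots,x_n]]$.
\end{proof}

Appending an entry $1$ to $d$ does not change $\rho(d)$. Thus (1) includes the
case in which only $r<n$ of the orders are prescribed.

\section{Examples and applications}

\subsection{Extremal germs}

The first example follows the construction by products of linear forms in
\cite{Kho}. We include the computation of its degree.

\begin{example}\label{ex:grid}
Let $d=(d_1,\dots,d_n)$, and suppose that $s=s(d)$ is even. Put $c=(s+1)/2$ and
$L=(x_1+\dots+x_n)/c$, and consider
\[
f_j=\prod_{k=0}^{d_j-1}(x_j-kL),\qquad1\le j\le n.
\]
A common complex zero satisfies $x=L(x)\,a$ for some $a\in Q(d)$, and hence
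$cL(x)=|a|\,L(x)$. Since $c$ is not an integer, $x=0$. So $f$ is finite, of
multiplicity $d_1\cdots d_n$.

To compute the degree, replace $L$ by $L+\eta$ in each factor, with $\eta>0$
small. The perturbed map has one zero for each $a\in Q(d)$, namely
\[
x=\tau a,\qquad\tau=L(x)+\eta=\frac{c\,\eta}{c-|a|}.
\]
At this zero the differential of the $j$-th component is
\[
\tau^{d_j-1}\Bigl(\,\prod_{k\ne a_j}(a_j-k)\Bigr)(dx_j-a_j\,dL).
\]
The forms $dx_j-a_j\,dL$ have determinant $1-|a|/c$. Since $s$ is even, the
Jacobian determinant has sign $(-1)^{|a|}\sgn(c-|a|)$. Using
$h_i(d)=h_{s-i}(d)$, we obtain
\[
\deg f=\sum_{i\le s/2}(-1)^ih_i(d)-\sum_{i>s/2}(-1)^ih_i(d)
=(-1)^{s/2}\,\Pi(d).
\]
\end{example}

\begin{theorem}\label{thm:sharp}
Let $d=(d_1,\dots,d_r)$ with $r\le n$. Assume that $r<n$ or that $s(d)$ is
even. Then the maximum of $|\deg f|/\mu(f)$, over all finite germs
$f\colon(\R^n,0)\to(\R^n,0)$ with $\ord f_j\ge d_j$ for $j\le r$, is $\rho(d)$.
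\end{theorem}

\begin{proof}
Theorem~\ref{thm:degree} gives the upper bound. If $s(d)$ is even, apply
Example~\ref{ex:grid} to $(d_1,\dots,d_r,1,\dots,1)$. Suppose that $s(d)$ is
odd and $r<n$. By Lemma~\ref{lem:chains} all the $p_c$ are even, so
$\Pi(d_1,\dots,d_r,2)=2\,\Pi(d)$ and $\rho(d_1,\dots,d_r,2)=\rho(d)$. Now apply
Example~\ref{ex:grid} to $(d_1,\dots,d_r,2,1,\dots,1)$.
\end{proof}

\begin{corollary}\label{cor:corank}
Let $f\colon(\R^n,0)\to(\R^n,0)$ be a finite germ whose differential at the
origin has corank at least $r$. Then
\[
|\deg f|\le2^{-r}\binom r{\lfloor r/2\rfloor}\,\mu(f).
\]
If $r<n$ or $r$ is even, equality holds for some such germ.
\end{corollary}

\begin{proof}
A linear change of coordinates in the target preserves $\mu(f)$ and $|\deg f|$.
After such a change, $f_1,\dots,f_r$ have order at least two. Apply
Theorems~\ref{thm:degree} and \ref{thm:sharp} to the sequence $(2,\dots,2)$ of
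length $r$.
\end{proof}

The next example shows that the factor $\mu(f)$ cannot be replaced by
$d_1\cdots d_n$, even if the orders are exactly $d_j$ and the initial forms are
linearly independent.

\begin{example}\label{ex:unbounded}
Identify $\R^3$ with $\mathbb C\times\R$. For $m\ge3$ let
\[
f(w,z)=\bigl(w(z-w^m),\;z^2-\operatorname{Re}w^m\bigr).
\]
With $w=x+iy$, the initial forms are $xz,\,yz,\,z^2$. In the coordinates
$u=w$ and $v=\bar w$, the complexified ideal is
\[
\bigl(u(z-u^m),\;v(z-v^m),\;z^2-\tfrac12(u^m+v^m)\bigr).
\]
Adding the colengths obtained from the four choices of factors of the first two
generators gives $\mu(f)=2+m+m+m^2$.

Consider the preimages near the origin of $(0,\eta)$, for small $\eta>0$. Two
of them lie on the axis $w=0$. There the Jacobian determinant is $2z^3$, so
their contributions cancel. The others satisfy $w^m=z$ and $z^2-z=\eta$, and
there are $m$ of them. They are regular points, because $w\ne0$ and $2z\ne1$.
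They have the same sign, since $f$ is equivariant for multiplication of the
complex coordinate by $m$-th roots of unity. Hence $|\deg f|=m$, whereas
$\Pi(2,2,2)=3$.
\end{example}

One case is not covered by Theorem~\ref{thm:sharp}.

\begin{question}\label{q:odd}
Suppose that $r=n$, that all $d_j\ge2$, and that $s(d)$ is odd. What is the
supremum of $|\deg f|/\mu(f)$?
\end{question}

It is at most $\rho(d)$. It is at least $\rho(d+\varepsilon_j)$ for every $j$,
by Example~\ref{ex:grid}. For $n=1$ and $d=(2)$ the answer is $\frac13$, while
$\rho(d)=\frac12$. For $d=(2,2,2)$ our results place it between $\frac13$ and
$\frac38$.

\subsection{Milnor fibers, Teissier's bound, and $\mathbb A^1$-degrees}

Let $g\colon(\R^n,0)\to(\R,0)$ be an analytic germ with a critical point of
finite Milnor number $\mu(g)=\mu(\nabla g)$. Let $F_\delta$ be the intersection
of $g^{-1}(\delta)$ with a small closed ball about the origin, where
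$\delta\ne0$ is much smaller than the radius. G.~Khimshiashvili \cite{Khi}
proved that
\[
\chi(F_\delta)=1-\sgn(-\delta)^n\deg\nabla g.
\]
Applying Theorem~\ref{thm:degree} and Corollary~\ref{cor:corank} to $\nabla g$
gives the following.

\begin{corollary}\label{cor:milnor}
If $\ord g\ge m+1$, then
\[
|\chi(F_\delta)-1|\le\frac{\Pi(m,\dots,m)}{m^n}\,\mu(g),
\]
where $m$ is repeated $n$ times. If the Hessian of $g$ at the origin has corank
at least $r$, then
$|\chi(F_\delta)-1|\le2^{-r}\binom r{\lfloor r/2\rfloor}\mu(g)$.
\end{corollary}

For a form $g$ of degree $m+1$ we have $\mu(g)=m^n$, and the first inequality
is that of Petrovskii and Oleinik as stated in \cite{Ar}.

We turn to the second inequality of Eisenbud and Levine. Replace the components
of a finite germ $f$ by general linear combinations of them, and let $x$ be a
general linear form. The number $e$ of Theorem~\ref{thm:degree}(3) is then a
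mixed multiplicity of the ideals $(f_1,\dots,f_n)$ and $\m$. Teissier's
inequality \cite[Appendix]{EL} gives $e^n\le\mu^{n-1}$, that is,
$\mu/e\ge\mu^{1/n}$. The two properties of $\rho$ noted after
Definition~\ref{def:real} now yield the following.

\begin{corollary}\label{cor:teissier}
Let $f$ be a finite germ of multiplicity $\mu$, all of whose components have
order at least $m$. Then
\[
|\deg f|\le\rho(\underbrace{m,\dots,m}_{n-1},\,\mu^{1/n})\,\mu\le\mu^{1-1/n}.
\]
\end{corollary}

When $\mu=m^n$, the middle term is Arnold's bound $\Pi(m,\dots,m)$.

Finally, let $\kk$ be a field of characteristic different from two, and let
$f\colon\mathbb A^n_\kk\to\mathbb A^n_\kk$ be a polynomial map with an isolated
zero of multiplicity $\mu$ at the origin. J.~L.~Kass and K.~Wickelgren
\cite{KW} showed that its local $\mathbb A^1$-degree is represented by a
non-degenerate form $(a,b)\mapsto\varphi(ab)$ on the local algebra of $f$.
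G.~Quick, T.~Strand and G.~M.~Wilson \cite{QSW} proved that this form contains
a hyperbolic plane when $\mu\ge2$. Lemma~\ref{lem:witt} and
Theorem~\ref{thm:dilworth} give a quantitative version.

\begin{corollary}\label{cor:A1}
If $\ord f_j\ge d_j$ for all $j$, then the local $\mathbb A^1$-degree of $f$ at
the origin has a hyperbolic summand of rank at least $(1-\rho(d))\,\mu$.
\end{corollary}

\end{document}
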